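# Behavioral Foundations and Identification of Cross-Nested Logit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize random utility **cross-nested logit** and show that overlapping nests can be recovered from choice. Without restrictions on its nests, the model generates exactly the interior of the random utility polytope, which settles a conjecture of Kovach and Tserenjigmid (2022). If no alternative shares a nest with all the others, the model is characterized by one axiom, **Mutual Substitution**, and choice reveals the utilities, the inclusive value of every menu, and the maximal nests. If in addition no nest contains another, then the nests, allocations, utilities, and dissimilarity parameter are all identified. This holds at every parameter value and for any number of nests, without prices or covariates.

## 1. Introduction

**Cross-nested logit** (Vovsha 1997; Ben-Akiva and Bierlaire 1999; Wen and Koppelman 2001) is the standard model of choice among alternatives whose categories overlap. Consider a commuter who can take a car, a taxi, a bus, or a train. The taxi resembles the car because it goes door to door. It resembles the bus because someone else drives it through traffic. The bus in turn resembles the train. No partition expresses these relations, but the nests {car, taxi}, {taxi, bus}, and {bus, train} do.

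In applications the analyst supplies the nests. Kovach and Tserenjigmid (2022), henceforth KT, showed that this is unnecessary for nested logit, which they characterized and whose partition they recovered from choice. Their finding for overlapping nests was negative: with an unrestricted dissimilarity parameter, cross-nested logit fits all data. They suggested that the random utility version, which is the one normally estimated, might likewise imply nothing beyond random utility. This leaves two questions. What does the model assume about behavior? Can choice reveal overlapping nests?

We first settle the conjecture. A stochastic choice function is a random utility cross-nested logit if and only if its Block–Marschak polynomials are strictly positive (Theorem 1). The conjecture therefore holds up to the boundary of the random utility polytope. It becomes false if different nests must have different members (Proposition 1).

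One mild restriction changes the picture. Call an alternative a **hub** if it shares a nest with every other alternative. The commuter's model has no hub. Neither does a nested logit with at least two nests, nor any model with an outside option in a nest of its own. Without hubs, the inclusive value of every menu can be computed from choice probabilities by a recursion that involves neither nests nor parameters (Proposition 2). A single axiom on this **revealed value** characterizes the model (Theorem 2).

Our main result is that a hub-free cross-nested logit in which no nest contains another is **globally identified** (Theorem 3). The nests may overlap in any pattern, and their number may be exponential in the number of alternatives. The hard step is to separate the dissimilarity parameter from the allocations, since both govern the strength of substitution. We do so with a monotonicity property of a single nest, which reduces the problem to one strictly increasing equation. Theorem 4 identifies nest-specific dissimilarity parameters under a further condition on the overlaps.

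| Random utility model | Characterized by | Choice identifies |
|---|---|---|
| Cross-nested logit | Strict Block–Marschak Positivity | Not even the order of utilities |
| Without hubs | Mutual Substitution | Utilities, inclusive values, maximal nests |
| Without hubs, no nest inside another | | All parameters |

*Table 1: Summary of results.*

Section 2 defines the models. Section 3 contains the characterizations and Section 4 the identification results. Section 5 discusses related work. Proofs are in the appendix.

## 2. Cross-Nested Logit and Generalized Nested Logit

Let $X$ be a finite set of $n\ge2$ alternatives. A menu is a nonempty subset of $X$. A **stochastic choice function** $p$ assigns to each menu $A$ a probability distribution $p(\cdot,A)$ on $A$. As in KT, we assume $p(x,A)>0$ whenever $x\in A$. We omit braces around singletons.

**Definition 1.** A **generalized nested logit** (GNL) consists of:

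- a list of nonempty nests $X_1,\dots,X_K\subseteq X$, in which a set may be repeated;
- allocations $\alpha^k_x\ge0$, with $\sum_k\alpha^k_x=1$ and $\alpha^k_x>0$ exactly when $x\in X_k$;
- utilities $u(x)>0$ and dissimilarity parameters $\lambda_k\in(0,1)$.

Define the weights $w^k_x=(\alpha^k_xu(x))^{1/\lambda_k}$, and write $w^k(A)=\sum_{x\in A}w^k_x$. The GNL represents $p$ if $p(x,A)=g(x,A)/G(A)$ for all $x\in A$, where

$$g(x,A)=\sum_{k:\,x\in X_k}w^k_x\,w^k(A)^{\lambda_k-1},\qquad G(A)=\sum_k w^k(A)^{\lambda_k}.\tag{1}$$

It is a **cross-nested logit** (CNL) if all the $\lambda_k$ equal a common $\lambda$.

These are the random utility versions of the models in KT. Excluding $\lambda_k=1$ loses nothing, since such a nest can be split into singletons. Any positive weights on nests covering $X$ arise in this way: take $u(x)=\sum_k(w^k_x)^{\lambda_k}$. In particular, $u(x)=G(x)$.

We call $g$ the **demand** and $G(A)=\sum_{x\in A}g(x,A)$ the **inclusive value**. Up to a constant, $\log G(A)$ is the expected maximum utility from $A$ (McFadden 1978). Only the ratio $g/G$ is observed.

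Two representations are regarded as the same if they differ only in the order of the nests, the scale of $u$, or the irrelevant parameters $\lambda_k$ of singleton nests.

**Definition 2.** A representation is **hub-free** if for every $z\in X$ there is a $z'\ne z$ such that no nest contains both. It is **irredundant** if $X_k\not\subseteq X_l$ whenever $k\neq l$.

## 3. Behavioral Characterizations

Take any array $g(x,A)$, $x\in A$, and put $G(A)=\sum_{x\in A}g(x,A)$ and $G(\emptyset)=0$. By Möbius inversion, there are unique **coefficients** $\beta(x,S)$ and $\sigma(S)$, indexed by nonempty $S\subseteq X$ and $x\in S$, such that

$$g(x,A)=\sum_{S:\,S\cap A=\{x\}}\beta(x,S),\qquad G(A)=\sum_{S:\,S\cap A\ne\emptyset}\sigma(S).\tag{2}$$

Explicitly,

$$\beta(x,S)=\sum_{B\supseteq (X\setminus S)\cup x}(-1)^{|B\cap S|-1}g(x,B),\qquad \sigma(S)=\sum_{D\subseteq S}(-1)^{|S\setminus D|}\big[G(X)-G(X\setminus D)\big].$$

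Thus $\beta(x,S)$ is the demand that $x$ gains only when all other members of $S$ are withdrawn. Similarly, $\sigma(S)$ is the value that is lost only when all of $S$ is withdrawn.

### 3.1 Characterization of Cross-Nested Logit

Write $q(x,S)$ for the $\beta$-coefficients of $p$ itself. These are the polynomials of Block and Marschak (1960). In a random utility model (RUM), $q(x,S)$ is the probability that $S$ is the set of alternatives ranked at least as high as $x$. Falmagne (1978) proved that $p$ is a RUM if and only if $q\ge0$.

**Axiom 1 (Strict Block–Marschak Positivity).** $q(x,S)>0$ for all $S$ and all $x\in S$.

**Theorem 1.** *The following are equivalent: (i) $p$ satisfies Strict Block–Marschak Positivity; (ii) $p$ is a CNL; (iii) $p$ is a GNL. When they hold, $p$ has a CNL representation with constant $u$ for every sufficiently small $\lambda$.*

The last sentence shows that some restriction on the nests is needed before the parameters can be interpreted. The construction uses several nests with the same members, and this cannot be avoided.

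**Proposition 1.** *When $n=4$, some $p$ satisfies Strict Block–Marschak Positivity but has no GNL representation whose nests are distinct sets.*

### 3.2 Revealed Value and Revealed Similarity

Suppose $z$ is removed from $X$. The demand for an alternative rises if it shares a nest with $z$, and is unchanged otherwise. Hence, unless $z$ is a hub, the smallest proportional increase in a choice probability equals $G(X)/G(X\setminus z)$. The next definition extends this reasoning to all menus.

**Definition 3.** The **revealed value** $V$ is defined by $V(X)=1$ and, recursively for $A\ne X$,

$$V(A)=\max_{x\in A}\ \frac{1}{p(x,A)}\sum_{B\supsetneq A}(-1)^{|B\setminus A|+1}\,V(B)\,p(x,B).\tag{3}$$

Let $\beta_p$ and $\sigma_p$ be the coefficients of the array $V(A)p(x,A)$.

The recursion selects the least $V(A)$ for which all the numbers $\beta_p(x,(X\setminus A)\cup x)$, $x\in A$, are nonnegative. So $\beta_p\ge0$ for every $p$. By (2), $V(A)p(x,A)\ge\beta_p(x,x)=p(x,X)$, so $V$ is positive.

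**Proposition 2.** *Every hub-free GNL representation of $p$ satisfies $G(A)/G(X)=V(A)$. Consequently, $u(x)$ is proportional to $V(x)$, and a set $S$ is contained in a nest if and only if $\sigma_p(S)>0$.*

*The identity $G(A)/G(X)=V(A)$ also holds in every generalized extreme value (GEV) model without ties in which each alternative's random utility is independent of at least one other's.*

Choice alone therefore measures the welfare difference between any two menus, throughout this part of the GEV family. It also yields a similarity relation: $x$ and $z$ are **revealed similar** if $\sigma_p(\{x,z\})>0$. Unlike similarity in nested logit, this relation need not be transitive.

### 3.3 Characterization of Hub-Free Cross-Nested Logit

**Axiom 2 (Mutual Substitution).** For all $S$ and all $x\in S$,

$$\operatorname{sign}\beta_p(x,S)=\operatorname{sign}\sigma_p(S).$$

The axiom says that if one member of a group gains specifically from the joint withdrawal of the others, then every member does. It also says that this happens exactly when the joint withdrawal of the whole group causes an additional loss of value.

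For pairs it has a simple consequence. If $x$ is among the alternatives that gain proportionally least when $z$ is removed from $X$, then $z$ is among those that gain least when $x$ is removed.

**Theorem 2.** *The following are equivalent: (i) $p$ satisfies Mutual Substitution; (ii) $p$ is a hub-free CNL; (iii) $p$ is a hub-free GNL.*

The axiom refers only to $p$, and no richness or nondegeneracy condition is needed.

## 4. Identifying Nests

### 4.1 Identification of Cross-Nested Logit

**Theorem 3.**

*(i) A stochastic choice function has at most one hub-free irredundant CNL representation. If it has one, every other hub-free CNL representation has strictly more nests.*

*(ii) For each $\lambda$, a stochastic choice function has at most one hub-free CNL representation with parameter $\lambda$ whose nests are distinct sets.*

Part (i) identifies the number of nests, their members, the allocations, the utilities, and $\lambda$. Part (ii) allows nests inside nests when $\lambda$ is known. The proof of part (i) gives the following procedure.

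1. Compute $V$, $\beta_p$, and $\sigma_p$.
2. Take as nests the maximal sets $S$ with $\sigma_p(S)>0$.
3. For a trial value of $\lambda$ and each nest $B$, find the weights for which that nest alone produces the numbers $\beta_p(x,B)$, $x\in B$. They exist, are unique, and are obtained from a concave maximization (Lemma 2).
4. Choose $\lambda$ so that $\sum_kw^k(X_k)^\lambda=1$. Unless all nests are singletons, the left side is strictly increasing in $\lambda$ (Lemma 4).

The monotonicity in step 4 has a simple reading. Raising $\lambda$ makes the members of a nest poorer substitutes. To produce the same observed substitution, the nest must then receive more total value. Only one $\lambda$ uses exactly the value available. The difficulty in the proof is that all the relative weights move with $\lambda$.

### 4.2 Nest-Specific Dissimilarity

**Definition 4.** A list of nests is **peelable** if it can be ordered so that each nest either (a) has a member that belongs to no later nest, or (b) has at least two members outside each later nest.

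Partitions are peelable. So are irredundant families of intervals on a line, such as the full windows in Small (1987). The rows and columns of a grid with sides at least three, a design in the spirit of Bresnahan, Stern, and Trajtenberg (1997), are peelable as well.

**Theorem 4.** *If $p$ has a hub-free irredundant GNL representation with peelable nests, then it has no other hub-free irredundant GNL representation.*

None of the three conditions can simply be dropped.

- **Hubs.** A CNL with the three two-element nests on three alternatives has six free parameters, while $p$ has five coordinates. No continuous injection is possible.
- **Nests inside nests.** Take the nests $\{a,b\}$, $\{a\}$, $\{b\}$, and $\{o\}$. After a small change in $\lambda$, Lemma 2 lets us restore $\beta(\cdot,\{a,b\})$. The singleton nests absorb the remaining change.
- **Peelability.** Take five two-element nests on four alternatives, together with an outside option. Hold $\beta(\cdot,X_k)$ fixed for each nest. The five $\lambda_k$ then affect only the four numbers $\beta(x,x)$.

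We do not claim that peelability is necessary. The exact boundary for nest-specific parameters remains open.

### 4.3 Identification from Samples

Suppose each menu is observed $N$ times, independently. Apply the procedure to the empirical frequencies, using the threshold $N^{-1/4}$ instead of zero in step 2.

**Proposition 3.** *Let $p$ be a hub-free irredundant CNL. There are $c,C>0$ such that the nests are recovered exactly with probability at least $1-Ce^{-c\sqrt N}$. The estimated parameters, normalized by $G(X)=1$, have error $O_p(N^{-1/2})$.*

Far fewer menus are needed when there is an outside option $o$ whose only nest is $\{o\}$. Under the normalization $G(X)=1$, for $x\in A\subseteq X\setminus o$,

$$g(x,A)=p(o,X)\,\frac{p(x,A\cup o)}{p(o,A\cup o)}.$$

By (2), for $x\in D$,

$$\sum_{A:\,x\in A\subseteq D}(-1)^{|A|-1}g(x,A)=\sum_{S\supseteq D}\beta(x,S).$$

This is positive exactly when $D$ lies in a nest, and it equals $\beta(x,D)$ when $D$ is a maximal nest. One can therefore grow the nests one alternative at a time. With $K$ nests of size at most $r$, the procedure uses $X$ and at most $Kn2^r$ other menus, each of size at most $r+2$.

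## 5. Related Literature

The closest paper is KT, whose setting and questions we adopt. Fosgerau, McFadden, and Bierlaire (2013) prove that CNL approximates additive random utility models, and Dagsvik (1995) proves an approximation result for the GEV class. Gul, Natenzon, and Pesendorfer (2014) axiomatize the attribute rule, which corresponds to the limit $\lambda\to0$ in (1), and show that it approximates any RUM. Saito (2018) identifies mixed logit with the relative interior of the RUM polytope. Our Lemma 1 combines a convexity argument of that kind with the network flow method of Fiorini (2004).

Benson, Kumar, and Tomkins (2016), Aboutaleb, Ben-Akiva, and Jaillet (2020), and Yu, Ma, and Zhao (2026) recover partitions or trees from data. The last paper uses the fact that alternatives unrelated to the removed ones receive the smallest proportional boost, which is the first step of (3). Recovering the inclusive value from an outside share is standard, as is demand inversion (Berry 1994). Bierlaire (2006) analyzes the formulation and estimation of CNL. We know of no earlier behavioral characterization of CNL, and no earlier theorem that identifies unknown overlapping nests together with their parameters.

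In extreme value theory, the GNL distribution is the asymmetric logistic model of Tawn (1990), and the numbers $\sigma(S)$ appear in Schlather and Tawn (2002). There the function $G$ is observable. In choice data it is not.

## Appendix A. Proofs

### A.1 Preliminaries

View $\beta(x,S)$ as a flow on the edge from $S\setminus x$ to $S$. For any array,

$$\sigma(S)=\sum_{x\in S}\beta(x,S)-\sum_{y\notin S}\beta(y,S\cup y).\tag{4}$$

To see this, sum the right side over all $S$ that meet $A$. Edges between two such sets cancel. The remaining edges have $S\cap A=\{x\}$, and their total is $G(A)$. Uniqueness in (2) gives (4).

Now consider a single nest $B$ with weights $w$ and parameter $\lambda$. Put $F_y(t)=1-e^{-tw_y}$. Its coefficients vanish unless $S\subseteq B$, and in that case

$$\beta(x,S)=\frac{w_x}{\Gamma(1-\lambda)}\int_0^\infty t^{-\lambda}e^{-tw_x}\prod_{y\in S\setminus x}F_y(t)\prod_{y\in B\setminus S}e^{-tw_y}\,dt,\tag{5}$$

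$$\sigma(S)=\frac{\lambda}{\Gamma(1-\lambda)}\int_0^\infty t^{-\lambda-1}\prod_{y\in S}F_y(t)\prod_{y\in B\setminus S}e^{-tw_y}\,dt.\tag{6}$$

These are verified by substituting into (2) and using

$$\int_0^\infty t^{-\lambda}e^{-tW}dt=\Gamma(1-\lambda)W^{\lambda-1},\qquad \lambda\int_0^\infty t^{-\lambda-1}(1-e^{-tW})\,dt=\Gamma(1-\lambda)W^\lambda .$$

Coefficients add across nests, so we obtain the following.

**Fact 1.** In a GNL, $\beta(x,S)$ and $\sigma(S)$ are positive if $S$ is contained in a nest, and zero otherwise.

The first lemma is a converse.

**Lemma 1.** *Let $g$ be a positive array. Suppose that for each $S$, the numbers $\sigma(S)$ and $\beta(x,S)$, $x\in S$, are all positive or all zero. Then for every sufficiently small $\lambda$, $g$ is the demand of a CNL with parameter $\lambda$.*

*Proof.* Let $\Delta=\{S:\sigma(S)>0\}$. Suppose $x\in S\in\Delta$ and $|S|\ge2$. By (4), the inflow to $S\setminus x$ is at least $\beta(x,S)>0$, so $S\setminus x\in\Delta$. Thus $\Delta$ is closed under taking nonempty subsets.

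Let $\mathcal L$ be the space of flows supported on $\Delta$, and let $\mathcal C\subseteq\mathcal L$ be the cone defined by $\beta\ge0$ and $\sigma\ge0$. The flow $\beta$ of $g$ is interior to $\mathcal C$ in $\mathcal L$.

For a list $\ell=(x_1,\dots,x_j)$ of distinct alternatives whose set lies in $\Delta$, let $\beta_\ell$ be the unit flow along the path $\emptyset,\{x_1\},\dots,\{x_1,\dots,x_j\}$. The network is acyclic, and flows in $\mathcal C$ have no source other than $\emptyset$. By path decomposition, the $\beta_\ell$ generate $\mathcal C$. Since $\beta$ is interior, they span $\mathcal L$, and $\beta-\varepsilon\sum_\ell\beta_\ell\in\mathcal C$ for small $\varepsilon>0$. Hence $\beta=\sum_\ell c_\ell\beta_\ell$ with every $c_\ell>0$.

Let $\beta^\lambda_\ell\in\mathcal L$ be the flow of the nest $\{x_1,\dots,x_j\}$ with weights $w_{x_i}=\lambda^i$. As $\lambda\to0$, its demand $g(x,A)$ tends to one if $x$ is the first listed member of $A$, and to zero otherwise. That is, $\beta^\lambda_\ell\to\beta_\ell$.

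Choose a basis of $\mathcal L$ among the $\beta_\ell$, and keep the other $c_\ell$ fixed. For small $\lambda$, we can solve $\beta=\sum_\ell c_\ell^\lambda\beta^\lambda_\ell$ for the basis coefficients, and they remain positive. Multiplying a nest's weights by $c^{1/\lambda}$ multiplies its demand by $c$. So $g$ is a sum of nest demands. The nests cover $X$ because $g$ is positive. ∎

### A.2 Proof of Theorem 1

**Sufficiency.** Assume (i). Put $G(A)=1+\varepsilon(1-2^{-|A|})$ for each menu $A$, and $g=Gp$. Then

$$\sigma(S)=\mathbf 1\{S=X\}+\varepsilon2^{-n}>0.$$

For small $\varepsilon$, $\beta$ is close to $q$ and hence positive. Lemma 1 gives (ii), with $u(x)=G(x)$ constant. Clearly (ii) implies (iii).

**Necessity.** Assume (iii), and normalize $G(X)=1$. For $t>0$, select each nonempty set $S$ independently with probability $1-e^{-t\sigma(S)}$. Let $R_t$ be the union of the selected sets. Then $\Pr(R_t\cap A=\emptyset)=e^{-tG(A)}$. Integrating over $t$ gives

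$$\frac1{G(A)}=\sum_{R:\,R\cap A=\emptyset}c(R),\qquad c(R)=\int_0^\infty\Pr(R_t=R)\,dt\quad(R\ne X).$$

Every $c(R)$ is positive, because $\sigma(z)>0$ for all $z$. If $R$ is nonempty, the probability that it is the only selected set is $e^{-t}(e^{t\sigma(R)}-1)\ge te^{-t}\sigma(R)$. Hence $c(R)\ge\sigma(R)$.

Multiply the expansion of $1/G(A)$ by that of $g(x,A)$ in (2). By uniqueness of the coefficients, $q(x,T)$ is the sum of $\beta(x,S)c(R)$ over pairs with $S\cup R=T$, $x\in S$, and $x\notin R$. Keeping only the term $S=\{x\}$ yields

$$q(x,R\cup x)\ge p(x,X)\,c(R)>0\qquad(x\notin R).\tag{7}$$

This proves (i). ∎

### A.3 Proof of Proposition 1

Let $p_0$ be the RUM that is uniform on the rankings

$$1234,\quad1342,\quad2341,\quad2413,\quad3412,\quad4123,$$

and let $q_0$ be its Block–Marschak polynomials. Inspection gives three properties.

(a) Every alternative comes first in some ranking, and each of the six pairs is the top pair of some ranking.

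(b) If $|R|\in\{1,2\}$, then $q_0(x,R\cup x)=0$ for some $x\notin R$.

(c) No distribution over rankings that generates $p_0$ gives positive probability to two rankings of the form $abcd$ and $acbd$.

For (c), the values of $q_0$ on pairs force $(a,\{b,c\})$ to be $(1,\{2,3\})$ or $(2,\{3,4\})$. But $q_0(2,\{1,2,3\})=q_0(3,\{2,3,4\})=0$.

Let $p_\varepsilon$ mix $p_0$ with the uniform choice rule, the latter having weight $\varepsilon$. It satisfies Axiom 1. Suppose that along a sequence $\varepsilon\to0$, each $p_\varepsilon$ has a representation with distinct nests and $G(X)=1$. Index the nests by their sets. Their demands are bounded by one, so we may assume that they converge.

By (7), $c(R)\ge\sigma(R)$, (a), and (b), we have $\sigma(R)\to0$ whenever $|R|\le2$. By (2), nests with at most two members therefore vanish in the limit. For each of the five other possible nests $B$, the term $w^B(A)^{\lambda_B}$ has the same limit $\gamma_B$ on all menus with $|A|\ge2$. Thus $p_0$ is a mixture, with weights $\gamma_B$, of at most five limits of Luce rules.

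A Luce rule is generated by ranking the alternatives through successive draws without replacement, with probabilities proportional to the weights. An alternative of weight zero comes last. Pass to a subsequence along which these ranking distributions converge and the order of the weights within each nest is fixed.

By (a), some limit distribution with $\gamma_B>0$ has two possible top pairs. Write its weights as $w_a\ge w_b\ge w_c\ge w_d$. If $w_c/w_b\to0$ along a subsequence, its top pair is $\{a,b\}$ with probability one. Hence $w_c/w_b$ is bounded away from zero. Then $abcd$ and $acbd$ both have positive limiting probability, which contradicts (c). ∎

### A.4 Proof of Proposition 2

Normalize $G(X)=1$. Take $A\ne X$, and suppose that $G=V$ on all proper supersets of $A$. By Fact 1, $\beta(x,(X\setminus A)\cup x)\ge0$ for every $x\in A$. Hence $G(A)\ge V(A)$, with equality if one of these numbers is zero.

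Choose $z\notin A$, and choose $z'\neq z$ sharing no nest with $z$. Let $x=z'$ if $z'\in A$, and let $x$ be any member of $A$ otherwise. The set $(X\setminus A)\cup x$ contains both $z$ and $z'$, so its coefficient is zero. Thus $G=V$ by induction. The two consequences follow from $u(x)=G(x)$ and Fact 1.

For the GEV statement, we use the spectral representation (de Haan 1984). Random utilities can be written as $\max_i\log(Z^i_x/\tau_i)$. Here the $\tau_i$ are the points of a unit-rate Poisson process on $(0,\infty)$, and the $Z^i$ are independent copies of an integrable nonnegative vector $Z$. Absence of ties means that the positive coordinates of $Z$ are almost surely distinct. Then $p=g/G$, with

$$G(A)=E\max_{y\in A}Z_y,\qquad g(x,A)=E\big[Z_x\mathbf 1\{Z_x=\max_{y\in A}Z_y\}\big].$$

Consequently,

$$\beta(x,S)=E\big[Z_x\mathbf 1\{S=\{y:Z_y\ge Z_x\}\}\big]\ge0.$$

If the utilities of $z$ and $z'$ are independent, then $G(\{z,z'\})=G(z)+G(z')$. This gives $\min(Z_z,Z_{z'})=0$ almost surely, so $\beta(x,S)=0$ whenever $S$ contains both. The same induction applies. ∎

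### A.5 Proof of Theorem 2

**Sufficiency.** Assume (i). Since $\beta_p\ge0$, the array $g=Vp$ satisfies the hypothesis of Lemma 1. It is therefore the demand of a CNL, which represents $p$. For each $z$, the maximum defining $V(X\setminus z)$ is attained at some $x\neq z$, and then $\beta_p(x,\{x,z\})=0$. By Fact 1, no nest contains both $x$ and $z$. This proves (ii), which implies (iii).

**Necessity.** Assume (iii), and normalize $G(X)=1$. Proposition 2 gives $\beta_p=\beta$ and $\sigma_p=\sigma$. Fact 1 then gives (i). ∎

### A.6 Proof of Theorem 3

We first prove three lemmas about a single nest $B$ with $|B|\ge2$. Put

$$v_x=\log w_x,\qquad h_x(t)=\frac{tw_x}{e^{tw_x}-1},\qquad I=\int_0^\infty t^{-\lambda-1}\prod_{y\in B}F_y(t)\,dt .$$

Each $h_x$ is strictly decreasing, and $h_xF_x\,dt/t=dF_x$. Let $E$ and $\operatorname{Cov}$ refer to the probability density $I^{-1}t^{-\lambda-1}\prod_{y\in B}F_y(t)$. We repeatedly use Chebyshev's inequality: two nonincreasing functions of one random variable have nonnegative covariance. The covariance is positive when both are strictly decreasing and the variable is not constant.

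By (4), (5), and (6),

$$\sigma(B)=\sum_{x\in B}\beta(x,B)=\frac{\lambda I}{\Gamma(1-\lambda)},\qquad \pi_x:=\frac{\beta(x,B)}{\sigma(B)}=\frac{Eh_x}{\lambda}.\tag{8}$$

Differentiation under the integral gives, for $x\neq y$,

$$\frac{\partial\log I}{\partial v_x}=Eh_x,\qquad\frac{\partial Eh_x}{\partial v_y}=\operatorname{Cov}(h_x,h_y)>0,\qquad\frac{\partial Eh_x}{\partial\lambda}=\operatorname{Cov}(h_x,-\log t)>0.\tag{9}$$

Since $I$ is homogeneous of degree $\lambda$ in $w$, the rows of the Hessian of $\log I$ in $v$ sum to zero.

**Lemma 2.** *For every $\lambda\in(0,1)$ and $\mu\in\mathbb R^B_{++}$, exactly one weight vector satisfies $\beta(x,B)=\mu_x$ for all $x\in B$. It depends smoothly on $(\mu,\lambda)$.*

*Proof.* Let $\bar\pi=\mu/\sum_x\mu_x$, and consider $f(v)=\log I-\lambda\bar\pi\cdot v$. This function is unchanged when a constant is added to all coordinates of $v$. Its Hessian is the quadratic form

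$$\zeta\mapsto-\tfrac12\sum_{x\ne y}\operatorname{Cov}(h_x,h_y)(\zeta_x-\zeta_y)^2,$$

which is negative definite modulo constant vectors.

Keeping only the factor with the smallest weight in $I$ shows that

$$f(v)\le\log\frac{\Gamma(1-\lambda)}{\lambda}-\lambda\sum_y\bar\pi_y\,(v_y-\min_z v_z).$$

So $f$ is coercive modulo constants, and it has exactly one critical point modulo constants. By (8) and (9), the critical points are the solutions of $\pi=\bar\pi$. The equation $\sigma(B)=\sum_x\mu_x$ then fixes the scale of $w$. Smoothness follows from the implicit function theorem. ∎

The next lemma strengthens the positivity of the covariances in (9). Its constant is exactly what Lemma 4 requires.

**Lemma 3.** *For $x\ne y$, $\operatorname{Cov}(h_x,h_y)\ge\lambda(1-\lambda)\pi_x\pi_y$.*

*Proof.* By (8), the claim is equivalent to

$$\lambda E[h_xh_y]\ge Eh_x\,Eh_y.\tag{10}$$

Label the two alternatives so that $a=w_x\le w_y=b$. Both sides are invariant to scaling $w$, so assume $a+b=1$.

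**Step 1: Reduction to two alternatives.** The product $\prod_{z\in B\setminus\{x,y\}}F_z(t)$ is the distribution function of a random variable $\tau\ge0$, with $\tau=0$ if the product is empty. Our density is therefore a mixture over $\tau$ of the densities proportional to

$$\mathbf 1\{t>\tau\}\,t^{-\lambda-1}F_x(t)F_y(t).$$

Write $E_\tau$ for the corresponding expectations. Both $E_\tau h_x$ and $E_\tau h_y$ are nonincreasing in $\tau$. By Chebyshev's inequality, the average of their product is at least $Eh_x\,Eh_y$. It suffices to prove (10) for $E_\tau$, with $\tau$ fixed.

**Step 2: Reduction to $\lambda=0$.** Let $T_x$ and $T_y$ be independent exponential variables with rates $a$ and $b$, and put $M=\max(\tau,T_x,T_y)$. Write $\mathbb E$ for their expectation. For $\lambda\in[0,1)$, define

$$P(\lambda)=\frac{\int_\tau^\infty t^{-\lambda}h_xF_x\,dF_y}{\int_\tau^\infty t^{-\lambda}F_x\,dF_y},\qquad Q(\lambda)=\frac{\mathbb E[M^{-\lambda}\mathbf 1\{T_x=M\}]}{\mathbb E[M^{-\lambda}]}.$$

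For $\lambda>0$, the numerator of $Q$ is $\int_\tau^\infty t^{-\lambda}F_y\,dF_x$, and its denominator is $\lambda\int_\tau^\infty t^{-\lambda-1}F_xF_y\,dt$. Hence

$$P(\lambda)=\frac{E_\tau[h_xh_y]}{E_\tau h_y},\qquad Q(\lambda)=\frac{E_\tau h_x}{\lambda},$$

and we must show that $P(\lambda)\ge Q(\lambda)$.

Since $h_x$ and $t^{-\lambda}$ both decrease, $P(\lambda)\ge P(0)$. The conditional probability that $T_x=M$, given $M=t$, is zero at $t=\tau$ and equals $h_x/(h_x+h_y)$ for $t>\tau$. It is nondecreasing in $t$, because $(e^{bt}-1)/(e^{at}-1)$ is nondecreasing when $b\ge a$. Therefore $Q(\lambda)\le Q(0)$. It remains to prove $P(0)\ge Q(0)$.

**Step 3: The case $\lambda=0$.** The required inequality is

$$\int_\tau^\infty h_xF_x\,dF_y\ \ge\ \int_\tau^\infty F_y\,dF_x\cdot\int_\tau^\infty F_x\,dF_y.$$

The left side equals $ab(1+\tau)e^{-\tau}$. Using $1-e^{-z}\le2z/(2+z)$ for $z\ge0$,

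$$\int_\tau^\infty F_y\,dF_x=e^{-a\tau}\big(b+a(1-e^{-b\tau})\big)\le be^{-a\tau}\Big(1+\frac{2a\tau}{2+b\tau}\Big).$$

The symmetric bound holds for the other factor. Their product is thus at most

$$abe^{-\tau}\Big(1+\frac{2\tau(2+\tau)}{(2+a\tau)(2+b\tau)}\Big)\le abe^{-\tau}(1+\tau),$$

because $(2+a\tau)(2+b\tau)\ge2(2+\tau)$. ∎

**Lemma 4.** *Fix $\mu$, and let $w$ vary with $\lambda$ as in Lemma 2. Then $w(B)^\lambda$ has a strictly positive derivative in $\lambda$.*

*Proof.* Along this curve, $\sigma(B)$ and $\pi$ are constant. It therefore suffices to show that $\log\rho$ has a positive derivative, where $\rho(v,\lambda)=w(B)^\lambda/\sigma(B)$. Write $\dot v$ for $dv/d\lambda$.

**Step 1: The effect through the weights exceeds $-1/(1-\lambda)$.** Differentiate $Eh_x=\lambda\pi_x$ along the curve. Using (9) and the zero row sums,

$$\sum_{y\ne x}\operatorname{Cov}(h_x,h_y)(\dot v_y-\dot v_x)=\pi_x-\operatorname{Cov}(h_x,-\log t)<\pi_x.$$

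At the given $\lambda$, choose $x$ to minimize $\dot v_x$. All the differences on the left are then nonnegative, so Lemma 3 gives

$$\lambda\sum_y\pi_y(\dot v_y-\dot v_x)<\frac1{1-\lambda}.$$

By (8) and (9), $\partial\log\rho/\partial v_y=\lambda\,(w_y/w(B)-\pi_y)$, and these derivatives sum to zero. Hence

$$\sum_y\frac{\partial\log\rho}{\partial v_y}\dot v_y=\lambda\sum_y\Big(\frac{w_y}{w(B)}-\pi_y\Big)(\dot v_y-\dot v_x)>-\frac1{1-\lambda}.$$

**Step 2: The direct effect is at least $1/(1-\lambda)$.** Hold $w$ fixed. Since $\rho$ is invariant to scaling, assume $w(B)=1$. Mark the arrivals of a unit-rate Poisson process independently, using mark $y$ with probability $w_y$. Let $M$ be the first time by which every mark has appeared. Its distribution function is $\prod_yF_y$, so (8) gives

$$\frac1\rho=\frac{\mathbb E[M^{-\lambda}]}{\Gamma(1-\lambda)}.$$

Let $J\ge2$ be the number of arrivals needed. It depends only on the marks, so given $J$, the time $M$ has the gamma distribution with shape $J$. Therefore

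$$\frac1\rho=\mathbb E\Big[\frac{\Gamma(J-\lambda)}{\Gamma(J)\Gamma(1-\lambda)}\Big]=(1-\lambda)\,\mathbb E\Big[\frac{\prod_{j=2}^{J-1}(j-\lambda)}{(J-1)!}\Big].$$

The last expectation is nonincreasing in $\lambda$. Thus $\partial\log\rho/\partial\lambda\ge1/(1-\lambda)$. Adding the two effects proves the lemma. ∎

We now prove the theorem. Normalize every representation by $G(X)=1$. By Proposition 2, all hub-free representations of $p$ have the same demand $g=Vp$ and the same maximal nests.

**Part (i).** The nests of an irredundant representation are exactly these maximal sets. Any other hub-free representation includes all of them. So it either has strictly more nests or has the same list.

Suppose it has the same list. For each nest $B$, no other nest contributes to $\beta_p(\cdot,B)$. If $B=\{x\}$, then $\beta_p(x,x)=u(x)$, and this is the nest's contribution to $G(X)$. If $|B|\ge2$, Lemma 2 determines its weights as a function of $\lambda$, and by Lemma 4 its contribution to $G(X)$ is strictly increasing in $\lambda$.

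If some nest has at least two members, the equation $G(X)=1$ therefore determines $\lambda$. The weights, utilities, and allocations follow. If all nests are singletons, $\lambda$ is irrelevant.

**Part (ii).** Take two representations with the same $\lambda$, each with distinct nests. Let $B$ be a maximal nest. It occurs once in each representation, and it alone contributes to $\beta_p(\cdot,B)$. Its weights agree by Lemma 2, or directly if $|B|=1$.

Subtract its demand from both representations. The remaining sums of nest demands are equal, so by (5) they again have the same maximal nests. Repeating the argument exhausts both lists. ∎

### A.7 Proof of Theorem 4

Normalize $G(X)=1$. By Proposition 2, two hub-free irredundant representations have the same demand and the same nests. Order the nests as in Definition 4. We show that the demand determines the weights and parameter of the first nest $B$. Subtracting that nest and repeating then proves the theorem.

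A singleton nest is immediate, so let $|B|\ge2$.

**Case (a): some $x\in B$ is in no later nest.** Take $y\in B\setminus x$, and put $r=w_y/w_x$. Later nests contribute nothing to $g(x,\cdot)$, and their contributions to $g(y,y)-g(y,\{x,y\})$ cancel. We therefore know

$$g(x,x)=w_x^\lambda,\qquad\frac{g(x,\{x,y\})}{g(x,x)}=(1+r)^{\lambda-1}=:e^{-\kappa},$$

where $\kappa>0$. We also know

$$\frac{g(y,y)-g(y,\{x,y\})}{g(x,x)}=r^\lambda-r(1+r)^{\lambda-1}=e^{-\kappa}\,rz\,\frac{e^z-1}{z},\qquad z=\kappa\,\frac{\log(1+1/r)}{\log(1+r)}.$$

Hold $\kappa$ fixed. The elasticity of $rz$ with respect to $r$ is $1-\phi(r)-\phi(1/r)$, where

$$\phi(r)=\frac{r}{(1+r)\log(1+r)}>\frac1{1+r}.$$

This elasticity is negative. So $rz$ is strictly decreasing in $r$, and hence so are $z$ and $(e^z-1)/z$. The last observed ratio therefore determines $r$. Then $\kappa$ determines $\lambda$, and $g(x,x)$ determines $w_x$. Varying $y$ gives all the weights.

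**Case (b): $B$ has at least two members outside each later nest.** No later nest contains $B\setminus y$ for any $y\in B$. The coefficients of these sets, and of $B$, therefore come from $B$ alone. By (5),

$$\frac{\beta(x,B\setminus y)}{\beta(y,B\setminus x)}=\frac{w_x}{w_y}\qquad(x\neq y),$$

which determines $w$ up to scale. By (6), in the notation of A.6,

$$\frac{\sigma(B\setminus y)}{\sigma(B)}=E\Big[\frac1{e^{tw_y}-1}\Big].$$

This ratio does not depend on the scale of $w$. Its derivative in $\lambda$ is $\operatorname{Cov}\big((e^{tw_y}-1)^{-1},-\log t\big)>0$, so it determines $\lambda$. Finally, $\sigma(B)$ determines the scale. ∎

### A.8 Proof of Proposition 3

The map $p\mapsto(\beta_p,\sigma_p)$ is built from finitely many sums, products, maxima, and divisions by choice probabilities. It is therefore Lipschitz near the true $p$.

By Hoeffding's inequality, all estimated coefficients are within $N^{-1/4}$ of their true values with probability at least $1-Ce^{-c\sqrt N}$. For large $N$, every nonzero $\sigma_p(S)$ exceeds $2N^{-1/4}$. On this event, step 2 of the procedure returns the true nests. Enlarging $C$ covers small $N$.

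Given the nests, Lemmas 2 and 4 and the implicit function theorem show that the solution of steps 3 and 4 exists and is a smooth function of the numbers $\beta_p(x,X_k)$ near their true values. If all nests are singletons, these numbers are the utilities themselves. They are estimated with error $O_p(N^{-1/2})$, and hence so are the parameters. ∎
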